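\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\trec}{t_{\mathrm{rec}}}
\newcommand{\Trec}{T_{\mathrm{rec}}}
\newcommand{\Cm}[1]{C_{#1}^{3-}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{\bf\Large Sharp Tur\'an bounds for tight cycles minus one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Cm\ell$ be the $3$-uniform tight $\ell$-cycle with one edge removed. We prove that, for every $n\ge1$, a $\Cm5$-free $3$-graph on $n$ vertices has at most $(n^3+8n)/24$ edges. Equality is possible exactly when $n=4\cdot 3^k$, and the extremal $3$-graph is then unique. This sharpens, with a computer-free proof, the theorem $\pi(\Cm5)=1/4$ of Bodn\'ar--Le\'on--Liu--Pikhurko and Lidick\'y--Mattes--Pfender, and answers a question of the latter authors for these $n$.

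We also let the length grow with $n$. For all $n\ge \ell\ge 5$ with $3\nmid\ell$, the Tur\'an number of $\Cm\ell$ exceeds the size of the best iterated blowup of an edge by $O(\ell^2n)$, and this order is optimal. The corresponding stability theorem holds with a linear dependence.
\end{abstract}

\section{Introduction}

A \textbf{$3$-graph} $\HH$ is a family of $3$-subsets, called edges, of a vertex set $V(\HH)$. For a $3$-graph $F$, the \textbf{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $3$-graph with no copy of $F$, and the \textbf{Tur\'an density} $\pi(F)$ is the limit of $\ex(n,F)/\binom n3$. Few Tur\'an densities of $3$-graphs are known, and exact Tur\'an numbers are rarer still; see the survey by Keevash~\cite{Kee11}.

We study the \textbf{tight $\ell$-cycle minus one edge} $\Cm\ell$, whose edges are the $\ell-1$ triples of consecutive terms in the sequence $1,2,\dots,\ell,1$. It is $3$-partite when $3\mid \ell$, so we consider $\ell\ge5$ with $3\nmid\ell$. A \textbf{$\Trec$-construction} on at least three vertices consists of a complete $3$-partite $3$-graph $\KK[V_1,V_2,V_3]$ with non-empty parts, together with a $\Trec$-construction inside each part. On at most two vertices it has no edges. These $3$-graphs are $\Cm\ell$-free, and their maximum size $\trec(n)$ on $n$ vertices is $(\frac14+o(1))\binom n3$.

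Mubayi--Pikhurko--Sudakov~\cite{MPS11} conjectured that $\pi(\Cm5)=\frac14$, and Balogh--Luo~\cite{BL24} proved that $\pi(\Cm\ell)=\frac14$ for all large $\ell$ with $3\nmid\ell$. The conjecture, and with it the case of every $\ell\ge5$, was settled independently by Bodn\'ar--Le\'on--Liu--Pikhurko~\cite{BLLP} and Lidick\'y--Mattes--Pfender~\cite{LMP}. Both proofs use computer calculations with flag algebras. Both papers also show that large extremal $3$-graphs follow the recursive construction until the parts have bounded size. This determines $\ex(n,\Cm5)$ up to an additive $O(n)$ with an unspecified constant, and~\cite{LMP} does the same for every fixed $\ell$. The analogous density problem in the $\ell_2$-norm was later solved in~\cite{BDHLZ}.

The linear error term is necessary. Let $\GG_0\coloneqq K_4^3$ be the complete $3$-graph on four vertices. Obtain $\GG_{k+1}$ from three disjoint copies of $\GG_k$ by adding all triples that meet each copy. As noted in~\cite{LMP}, the $3$-graph $\GG_k$ is $\Cm5$-free and has $n/2$ more edges than the balanced $\Trec$-construction on $n=4\cdot3^k$ vertices. Lidick\'y--Mattes--Pfender found the extremal $3$-graphs for $n\le8$ by computer. They asked whether the balanced recursion started from these gives the unique extremal $3$-graph for all $n$. Our first result determines the best linear term and answers their question for $n=4\cdot 3^k$.

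\begin{theorem}\label{THM:sharp}
For every $n\ge1$, every $n$-vertex $\Cm5$-free $3$-graph $\HH$ satisfies
\[
|\HH|\le \frac{n^3+8n}{24}.
\]
Equality holds if and only if $n=4\cdot3^k$ for some integer $k\ge 0$ and $\HH\cong\GG_k$.
\end{theorem}

To our knowledge, $\ex(n,\Cm5)$ was not previously known for infinitely many $n$. The proof is elementary and uses no earlier result, so it also gives a computer-free proof of $\pi(\Cm5)=\frac14$.

Our remaining results remove the assumption that $\ell$ is fixed. All their constants are absolute.

\begin{theorem}\label{THM:long}
There exist $C$ and $\ell_0$ such that, for all $n\ge \ell\ge5$ with $3\nmid\ell$,
\[
\ex(n,\Cm\ell)\le \trec(n)+C\ell^2n .
\]
If moreover $\ell\ge\ell_0$, then $\ex(n,\Cm\ell)\ge \trec(n)+\ell^2n/160$.
\end{theorem}

Thus $\ex(n,\Cm\ell)=(\frac14+o(1))\binom n3$ precisely when $\ell=o(n)$. The upper bound comes from the following stability theorem, in which the distance to the recursive construction is linear in the shortfall of edges.

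\begin{theorem}\label{THM:stability}
There exist $c,C>0$ such that the following holds for all $n\ge1$ and all $\ell\ge5$ with $3\nmid\ell$. For every $n$-vertex $\Cm\ell$-free $3$-graph $\HH$, there is a $\Trec$-construction $\TT$ on $V(\HH)$ with
\[
|\HH|+c\,|\HH\triangle\TT|\le \trec(n)+C\ell^2n .
\]
\end{theorem}

Finally, the top level of an extremal $3$-graph is exact as soon as $n$ is linear in $\ell$. This threshold has the right order, since the complete $3$-graph is extremal when $n<\ell$.

\begin{theorem}\label{THM:exact}
There exists $C$ such that the following holds for all $\ell\ge5$ with $3\nmid\ell$ and all $n\ge C\ell$. Every $n$-vertex $\Cm\ell$-free $3$-graph $\HH$ with $\ex(n,\Cm\ell)$ edges has a vertex partition $V_1\cup V_2\cup V_3$ into parts of size at least $n/4$ such that $\HH\setminus\bigcup_{i}\HH[V_i]=\KK[V_1,V_2,V_3]$.
\end{theorem}

Let us describe the idea behind Theorem~\ref{THM:sharp}. Call $x$ an apex of a triple $xyz$ if $y$ and $z$ have a common neighbour in the link of $x$. A triple with two apexes gives a homomorphic image of $\Cm5$, and so does an edge with an apex. A triangle-free graph has at least as many pairs at distance two as edges, up to a linear term. Hence, if all homomorphic images were forbidden, there would be about three non-edges for each edge. (A similar comparison of edges with pairs at distance two underlies Graham's lemma on the tight $5$-cycle; see~\cite[Lemma~10]{DLPV}.) Most of our work concerns the $4$-sets that span three or four edges. These are allowed, and they are responsible for the linear term.

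The proofs of Theorems~\ref{THM:long}--\ref{THM:exact} start from the stability result of~\cite{BLLP}, whose proof is computer-assisted. They follow the approach of that paper of comparing bad and missing edges.

\section{Preliminaries}

We write $xy$ and $xyz$ for pairs and triples. In a $3$-graph $\HH$, the \textbf{neighbourhood} of a pair is $N(xy)\coloneqq\{z\colon xyz\in\HH\}$, and its \textbf{codegree} is $d(xy)\coloneqq|N(xy)|$. The \textbf{link} of $x$ is the graph $L(x)\coloneqq\{yz\colon xyz\in\HH\}$. Given a partition $V(\HH)=V_1\cup V_2\cup V_3$, let $B$ be the set of \textbf{bad} edges, which are those meeting exactly two parts. Let $M\coloneqq\KK[V_1,V_2,V_3]\setminus\HH$ be the set of \textbf{missing} triples. Then
\begin{equation}\label{eq:BM}
|\HH|=|V_1||V_2||V_3|-|M|+|B|+\sum_{i\in[3]}|\HH[V_i]| .
\end{equation}

Consecutive edges of $\Cm\ell$ share a pair, and $\Cm\ell$ is not $3$-partite when $3\nmid \ell$. This gives the following.

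\begin{fact}\label{FACT:free}
If $3\nmid\ell$, $B=\emptyset$ and each $\HH[V_i]$ is $\Cm\ell$-free, then $\HH$ is $\Cm\ell$-free.
\end{fact}

The next results are needed only in Section~\ref{SEC:long}.

\begin{theorem}[{\cite[Lemma~5.1]{BLLP}}]\label{THM:BLLP}
For every $\e>0$ there exist $\delta>0$ and $n_0$ such that every $\Cm5$-free $3$-graph $\HH$ with $n\ge n_0$ vertices and at least $(\frac1{24}-\delta)n^3$ edges has a partition with $|M|\le\e n^3$ and, for each $i\in[3]$,
\[
\big||V_i|-n/3\big|\le\e n\quad\text{and}\quad|\HH[V_i]|\ge\left(\tfrac1{24}-\e\right)|V_i|^3 .
\]
\end{theorem}

Let $F$ be a fixed $3$-graph on $f$ vertices. The Hypergraph Removal Lemma~\cite{Gow07,NRS06,RS04} states that an $n$-vertex $3$-graph with $o(n^f)$ copies of $F$ can be made $F$-free by deleting $o(n^3)$ edges. Supersaturation~\cite{ES83} implies that an $n$-vertex $3$-graph with $\Omega(n^f)$ copies of $F$ has $\Omega(n^k)$ copies of each fixed $k$-vertex $3$-graph that admits a homomorphism to $F$.

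\section{Proof of Theorem~\ref{THM:sharp}}

Throughout this section, $\HH$ is a $\Cm5$-free $3$-graph on $n$ vertices.

\subsection{Apexes and witnesses}

Let $xyz$ be any triple of vertices. We call $x$ an \textbf{apex} of it if $N(xy)\cap N(xz)\neq\emptyset$. The members of this intersection are the \textbf{witnesses} of the triple at $x$.

\begin{lemma}\label{LEM:apex}
A triple with at least two apexes has exactly one witness, and this witness forms an edge with each of its three pairs.
\end{lemma}
\begin{proof}
Let $w$ and $u$ be witnesses of $xyz$ at $x$ and at $y$ respectively. If $w\ne u$, then $zwx,wxy,xyu,yuz$ form a copy of $\Cm5$. So any two witnesses at different apexes coincide, and the lemma follows.
\end{proof}

Thus every triple has zero, one or three apexes. We call a non-edge \textbf{free}, \textbf{simple} or a \textbf{base} accordingly. The \textbf{sides} of a simple triple are its two pairs through the apex.

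An edge with no apex is \textbf{plain}. An edge $e$ with one apex is \textbf{pointed}. Its two pairs through the apex are its \textbf{spokes}, the third pair is its \textbf{rim}, and $t(e)\ge1$ is its number of witnesses. An edge with three apexes lies in a unique \textbf{tetrahedron} (a copy of $K_4^3$), whose fourth vertex is its only witness.

If $wxy$ is pointed with apex $w$ and witness $v$, then $xyv$ is a base with witness $w$. Conversely, the three edges formed by the pairs of a base with its witness $w$ are pointed with apex $w$.

Let $xyw\in\HH$. The simple triples $xyz$ with apex $x$ that have $w$ as a witness correspond to the vertices $z\in N(xw)\setminus\{y\}$ that are not witnesses of the edge $xyw$. Their number is therefore
\begin{equation}\label{eq:count}
\begin{cases}
d(xw)-2 &\text{if $xyw$ lies in a tetrahedron},\\
d(xw)-1-t(xyw) &\text{if $xyw$ is pointed and $xw$ is one of its spokes},\\
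d(xw)-1 &\text{otherwise}.
\end{cases}
\end{equation}

\subsection{The discharging rules}

Give one unit of charge to every pair and to every non-edge. The total charge is $(n^3-n)/6-|\HH|$. We move it as follows, aiming to give three units to each edge.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A pair of positive codegree splits its unit equally among the edges that contain it.
\item\label{R2} A base sends $\frac13$ to each of the three edges formed by its pairs with its witness.
\item\label{R3} Consider a simple triple with apex $x$, a side $xy$ and a witness $w$. Through this side, the triple sends to the edge $e=xyw$ the amount
\[
\begin{cases}
1/d(xy)&\text{if $e$ lies in a tetrahedron},\\
1/\big(2(d(xy)-t(e))\big)&\text{if $e$ is pointed with apex $y$},\\
1/(2d(xy))&\text{otherwise}.
\end{cases}
\]
\item\label{R4} Suppose that a side $xy$ of a simple triple has codegree $2$ and is the rim of a pointed edge $xyw$, where $w$ is not a witness of the triple. Then the triple sends $\frac14$ to $xyw$ through this side.
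\item\label{R5} A free triple sends $\frac16$ to each of its vertices.
\end{enumerate}
Call a pair \textbf{blue} if it lies in a tetrahedron and has codegree $2$. The four edges of a tetrahedron pool their charge and pass some of it on.
\begin{enumerate}[label=(R\arabic*),resume]
\item\label{R6} For each simple triple with apex $x$ and each blue side $xy$ of it, the tetrahedron containing $xy$ sends $\frac16$ to $y$. If the other side is blue too, this tetrahedron also sends $\frac1{12}$ to $x$.
\end{enumerate}

We will use the following observation twice.
\begin{equation}\label{eq:rim}
\text{If a rim $\sigma$ has $d(\sigma)\le2$, then each edge containing $\sigma$ is plain or has rim $\sigma$.}
\end{equation}
Indeed, a pair in a tetrahedron lies in two of its edges, and a spoke of one pointed edge is a spoke of at least two.

\begin{lemma}\label{LEM:side}
A simple triple sends at most $\frac12$ through each of its sides.
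\end{lemma}
\begin{proof}
Let $xyz$ be simple with apex $x$, and consider the side $xy$. Let $W\subseteq N(xy)$ be the set of witnesses. If~\ref{R4} applies, then $|W|=1$ and, by~\eqref{eq:rim}, each of~\ref{R3} and~\ref{R4} sends $\frac14$. So suppose that only~\ref{R3} applies.

For each $w\in W$ such that $xyw$ lies in a tetrahedron, let $w'\in N(xy)$ be its fourth vertex. These vertices are distinct. They are not in $W$, since otherwise $z$ would be a second witness of the edge $xww'$. Let $W^+$ consist of $W$ and all these $w'$, so that $|W^+|\le d(xy)$.

Now suppose that $w\in W$ and that $e=xyw$ is pointed with apex $y$. Let $v\in N(xy)$ be a witness of $e$. Then $v\notin W$, since otherwise $z$ would be a second witness of the base $xwv$. Also $v\notin W^+\setminus W$, since $xyv$ is pointed. Hence $|W^+|\le d(xy)-t(e)$.

Thus an edge receives at most $2/(2|W^+|)$ if it lies in a tetrahedron, and at most $1/(2|W^+|)$ otherwise. These bounds sum to $\frac12$.
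\end{proof}

\subsection{The charge of the edges}

By~\eqref{eq:count}, a plain edge with codegrees $d_1,d_2,d_3$ receives
\begin{equation}\label{eq:plain}
\sum_{i}\frac1{d_i}+\sum_{i\ne j}\frac{d_j-1}{2d_i}=\sum_{i\ne j}\frac{d_j}{2d_i}\ge3,
\end{equation}
with equality only if $d_1=d_2=d_3$.

Call two pairs \textbf{adjacent} if they share exactly one vertex.

\begin{lemma}\label{LEM:tetra}
A tetrahedron with $j$ blue pairs ends with charge at least $12-j$. If equality holds, then each of its pairs that is adjacent to one of its blue pairs has codegree at most $3$.
\end{lemma}
\begin{proof}
Write $p_\sigma\coloneqq d(\sigma)-2$ for each of its six pairs $\sigma$, and write $\sigma\sim\tau$ for adjacency. Each pair is adjacent to four others. By~\eqref{eq:count}, the charge received falls short of $12$ by
\[
\sum_\sigma\left(2-\frac{2+\sum_{\tau\sim\sigma}p_\tau}{2+p_\sigma}\right)
=\sum_\sigma\sum_{\tau\sim\sigma}\frac{(1+p_\sigma)/2-p_\tau}{2+p_\sigma}.
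\]
Let $\sigma=xy$ be blue and let $\tau=xw$ be adjacent to it. There are $p_\tau$ simple triples $xyz$ with apex $x$ and witness $w$. If $xz$ is blue for one of them, then $\tau$ lies in a second tetrahedron, so $p_\tau\ge2$. Hence~\ref{R6} costs $\frac16$ for these triples if $p_\tau=1$, and at most $p_\tau/4$ in general.

For each term with $\sigma$ blue, add this cost and subtract $\frac14$. In total we subtract $j$, so it remains to show that the new sum is at most $0$. Group the terms $(\sigma,\tau)$ and $(\tau,\sigma)$ together.
\begin{itemize}
\item If both pairs are blue, they contribute $0$.
\item If only $\sigma$ is blue and $p\coloneqq p_\tau$, they contribute $-\frac p2+\frac{1+p}{2(2+p)}$ plus the cost. This is $0$ for $p=1$ and negative for $p\ge2$.
\item If neither is blue, then, since $(1+p)/2\le p$ for $p\ge1$, they contribute at most
\[
\frac{p_\sigma-p_\tau}{2+p_\sigma}+\frac{p_\tau-p_\sigma}{2+p_\tau}\le0 .\qedhere
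\]
\end{itemize}
\end{proof}

For a pointed edge $e$, let $\df(e)$ be $3$ minus the charge it receives. Call $e$ \textbf{deficient} if $\df(e)>0$. If $e=wxy$ has apex $w$, its \textbf{parameters} are the positive integers
\[
t\coloneqq t(e),\qquad d\coloneqq d(xy),\qquad a\coloneqq d(wx)-t,\qquad b\coloneqq d(wy)-t .
\]
We also put $h\coloneqq\max\{a,b\}-1$.

\begin{lemma}\label{LEM:pointed}
Let $e=wxy$ be pointed with apex $w$.
\begin{enumerate}[label=(\roman*)]
\item\label{P1} If $e$ is deficient, then $d\le2$ and $h\le1$, and $w$ is a witness of every simple triple with side $xy$.
\item\label{P2} If $e$ is deficient, then $12\,\df(e)+t\le10$ when $(d,h)=(1,0)$, and $12\,\df(e)+t\le4-h$ otherwise.
\item\label{P3} If $e$ is not deficient and $d=2$, then $12\,\df(e)+t\le3$.
\item\label{P4} If $\df(e)=0$, then $e$ receives nothing by~\ref{R4}. If also $t\ge2$, then $a=b=1$ and $t\in\{3,5\}$.
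\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:count}, the edge receives by~\ref{R3} the amount $\frac{a+b-2}{2d}$ through its rim, $\frac{d-1}{2a}+\frac{b-1}{2(a+t)}$ through $wx$, and $\frac{d-1}{2b}+\frac{a-1}{2(b+t)}$ through $wy$. Adding~\ref{R1} and~\ref{R2} gives $F(a)+F(b)+K$, where
\[
F(a)\coloneqq\frac a{2d}+\frac{d-1}{2a}=1-\frac1{2d}+\frac{(a-d)(a-d+1)}{2ad}\ge1-\frac1{2d}
\]
and
\[
K\coloneqq\frac{b+1}{2(a+t)}+\frac{a+1}{2(b+t)}+\frac t3
\ge\sqrt{\frac{(a+1)(b+1)}{(a+t)(b+t)}}+\frac t3\ge\frac2{t+1}+\frac t3 .
\]
The last inequality is strict if $h\ge1$ and $t\ge2$. For $t=1,\dots,5$ the last expression equals $\frac43,\frac43,\frac32,\frac{26}{15},2$, and it increases from then on.

If $d=2$, then $F(a)+F(b)+K\ge3-\frac16$, so a single payment by~\ref{R4} makes $\df(e)$ negative. In this case we also have
\[
12\,\df(e)+t\le18-\frac{24}{t+1}-3t\le3\quad\text{for }t\ge3.
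\]
This proves~\ref{P3}, which is trivial for $t\le2$.

Now suppose that $\df(e)\ge0$. Then $e$ receives nothing by~\ref{R4}, and $F(a)+F(b)\le\frac53$. The latter inequality is strict if $e$ is deficient or $K>\frac43$. For $d\ge3$ we have $F\ge\frac56$. For $d=2$ we have $F(1)=F(2)=\frac34$ and $F(a)\ge\frac{11}{12}$ for $a\ge3$. For $d=1$ we have $F(a)=a/2$. So $F(a)+F(b)<\frac53$ leaves only two cases:
\begin{itemize}
\item $(d,h)=(1,0)$, where $\df(e)=2-\frac2{t+1}-\frac t3$;
\item $d\le2$, $h\le1$ and $F(a)+F(b)=\frac32$, where $\df(e)=\frac32-K$.
\end{itemize}
This gives~\ref{P1}, whose last assertion is trivial for $d=1$ and holds for $d=2$ because~\ref{R4} does not apply.

In the first case, a deficient edge has $t\le4$, and $12\,\df(e)+t$ equals $9,10,9,\frac{36}5$ for $t=1,2,3,4$. In the second case, a deficient edge has $t\le2$ and $\df(e)\le\frac16$. Moreover $K=\frac{17}{12}$ when $(h,t)=(1,2)$. This proves~\ref{P2}.

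Finally, let $\df(e)=0$ and $t\ge2$. If $h\ge1$, then $K>\frac43$, so we are in the second case with $K=\frac32$. But $K=\frac{17}{12}$ for $t=2$ and $K>\frac32$ for $t\ge3$. Hence $a=b=1$, and $\frac1d+d-1+\frac2{t+1}+\frac t3=3$ gives $(d,t)\in\{(1,5),(2,3)\}$.
\end{proof}

Call a pair \textbf{red} if it is the rim of a deficient edge. By~\eqref{eq:rim}, a red pair lies in no tetrahedron. For a red pair $xy$, let $\df(xy)$ be the sum of $\df(e)$ over all pointed edges $e$ with rim $xy$, and put
\[
\nu(x,y)\coloneqq1+n_E+n_B+n_x+2n_y .
\]
Here $n_E$ is the number of edges containing $xy$ that are not deficient, and $n_B$ is the number of bases containing $xy$. For $v\in\{x,y\}$, $n_v$ is the number of simple triples with side $xy$ and apex $v$.

\begin{lemma}\label{LEM:red}
Every red pair $xy$ satisfies $n_x,n_y\le1$ and $12\,\df(xy)+\nu(x,y)\le11$.
\end{lemma}
\begin{proof}
Let $e$ be a deficient edge with rim $xy$, with parameters as above. Lemma~\ref{LEM:pointed}~\ref{P1} and~\eqref{eq:count} give $n_x,n_y\le h\le1$. Note that $n_B$ is the sum of $t(e')$ over the pointed edges $e'$ with rim $xy$. We now apply Lemma~\ref{LEM:pointed}~\ref{P2} and~\ref{P3}.

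If $(d,h)=(1,0)$, then $12\,\df(xy)+\nu(x,y)\le10+1$. Otherwise the edge $e$ and the terms $1+n_x+2n_y$ contribute at most $(4-h)+1+3h\le7$. There is at most one more edge containing $xy$. It contributes at most $4$ if it is deficient, at most $3+1$ if it is pointed and not deficient, and $1$ if it is plain.
\end{proof}

\subsection{The charge of the vertices}

Fix a vertex $x$, and let $c(x)$ be the charge it receives. Let $Y$ and $Z$ be the sets of vertices joined to $x$ by red and by blue pairs respectively. Sharing the shortfall of each such pair between its two ends, we define
\[
\df(x)\coloneqq\frac{|Z|}2+\frac12\sum_{y\in Y}\df(xy)-c(x).
\]

\begin{lemma}\label{LEM:vertex}
We have $\df(x)\le\frac32$. If equality holds, then $Y=\emptyset$ and $|Z|\ge3$.
\end{lemma}
\begin{proof}
Put $r\coloneqq|Y|$ and $s\coloneqq|Z|$. Each payment to $x$ by~\ref{R5} or~\ref{R6} is due to a triple $xyz$. We consider three kinds of triples. Recall that a blue pair lies in no pointed edge, and hence in no base.

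First let $y,z\in Z$. If $xyz$ is a non-edge, then it is free or simple, and in either case it brings $\frac16$ to $x$. The graph $L(x)[Z]$ is a disjoint union of cliques of order at most $3$, so it has at least $3(s-3)$ non-adjacent pairs. (This is immediate for $s\le5$, and for $s\ge6$ there are at least $s(s-3)/2$.) Thus $s/2$ exceeds the charge from these triples by at most $\min\{s,3\}/2$.

Next let $y\in Y$ and $z\in Z$. The triple $xyz$ is neither an edge nor a base. It is not simple with apex $x$ either. Indeed, in that case let $xyw$ be a deficient edge with rim $xy$. Then $w$ is a witness of $xyz$, so $xzw$ lies in a tetrahedron. This gives $d(xw)\ge t(xyw)+3$, contradicting $h\le1$. So $xyz$ brings $\frac16$ to $x$ unless it is simple with apex $y$. Let $o_y$ be the number of these exceptional $z\in Z$. By Lemma~\ref{LEM:red}, $o_y\le\min\{s,1\}$. The triples of this kind bring at least $\frac16\sum_{y\in Y}(s-o_y)$.

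Finally let $y,z\in Y$. If $xyz$ is an edge, then it is plain by~\eqref{eq:rim}. An edge, a base or a simple triple with apex $x$ is therefore counted in both $\nu(x,y)$ and $\nu(x,z)$. A simple triple with apex $y$ is counted twice in $\nu(x,y)$, and similarly for $z$. So the number $f$ of free triples of this kind satisfies
\begin{equation}\label{eq:free}
2f\ge r(r-1)-\sum_{y\in Y}\big(\nu(x,y)-1-2o_y\big)=\sum_{y\in Y}\big(r-\nu(x,y)+2o_y\big).
\end{equation}
These triples bring $f/6\ge f/12$ to $x$.

Combining the three estimates with Lemma~\ref{LEM:red}, we obtain
\begin{align*}
\df(x)&\le\frac{\min\{s,3\}}2+\frac1{24}\sum_{y\in Y}\big(12\,\df(xy)+\nu(x,y)-r-4s+2o_y\big)\\
&\le\frac{\min\{s,3\}}2+\frac r{24}\big(11-r-4s+2\min\{s,1\}\big).
\end{align*}
For $s=0,1,2$, the maximum over integers $r$ is $\frac54,\frac43,\frac54$ respectively. For $s\ge3$, the bound is at most $\frac32+r(1-r)/24\le\frac32$, and equality requires $r\le1$. If $r=1$, then~\eqref{eq:free} is strict, because $\nu(x,y)$ counts at least one base.
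\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:sharp}]
By Lemma~\ref{LEM:side}, no pair or non-edge sends more than its unit. Hence~\eqref{eq:plain} and Lemmas~\ref{LEM:tetra} and~\ref{LEM:vertex} give
\[
\frac{n^3-n}6-|\HH|\ge3|\HH|-\sum_x\df(x)\ge3|\HH|-\frac{3n}2,
\]
which is the stated bound. The $3$-graphs $\GG_k$ are $\Cm5$-free by Fact~\ref{FACT:free}. They attain the bound, since $g(n)\coloneqq(n^3+8n)/24$ satisfies $g(4)=4$ and $g(3m)=m^3+3g(m)$.

Now suppose that $|\HH|=g(n)$, so that all our estimates are tight. Then:
\begin{itemize}
\item there are no free triples, since a free triple keeps half of its unit;
\item there are no red pairs, and every vertex lies in a blue pair;
\item every pointed edge has $\df(e)=0$, so~\ref{R4} is never used;
\item every simple triple sends exactly $\frac12$ through each side;
\item every plain edge has three equal codegrees, and Lemma~\ref{LEM:tetra} is tight for every tetrahedron.
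\end{itemize}
Call a tetrahedron a \textbf{block} if all its pairs are blue.

\begin{claim}\label{CL:blocks}
The blocks partition $V(\HH)$. If $x,z$ lie in one block and $y$ lies outside it, then $xyz$ is simple with apex $y$.
\end{claim}
\begin{proof}
Suppose that a tetrahedron has a blue pair but is not a block. Then it has a blue pair $xy$ adjacent to a non-blue pair $xw$, and $d(xw)=3$ by Lemma~\ref{LEM:tetra}. Let $z$ be the vertex of $N(xw)$ outside the tetrahedron. The triple $xyz$ is simple with apex $x$, and $w$ is its only witness. Since $d(xw)=3$, the edge $xzw$ is plain or has rim $xw$. If it is plain, then $d(xz)=3$ and only $\frac16$ is sent through $xz$. If it is pointed, then $\df(xzw)=0$ forces $F(a)=F(b)=\frac56$. So $a,b\ge2$, and at most $\frac14$ is sent through $xz$. Both are impossible.

Hence every vertex lies in a block. For $x,y,z$ as in the claim, $xyz$ is a non-edge of which neither $x$ nor $z$ is an apex. As it is not free, it is simple with apex $y$. If $x$ and $y$ lay in a second block, then $z$ would be an apex too. So the blocks are disjoint.
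\end{proof}

\begin{claim}\label{CL:plain}
Every edge that is not inside a block is plain.
\end{claim}
\begin{proof}
Otherwise some link $L(x)$ contains a triangle $ywv$ disjoint from the block of $x$. Let $z\ne x$ be a vertex of this block. By Lemma~\ref{LEM:apex}, $L(z)$ contains at most one edge of each triangle of $L(x)$. So we may assume that $yw,yv\notin L(z)$.

The triple $xyz$ is simple with apex $y$. Define $W$ and $W^+$ for its side $yx$ as in Lemma~\ref{LEM:side}. We have $w,v\notin W$. If $xyw$ or $xyv$ lies in a tetrahedron, then this tetrahedron is $xywv$. Hence $w,v\notin W^+$. Take $u\in W$. As exactly $\frac12$ is sent through $yx$, the proof of Lemma~\ref{LEM:side} shows that $xyu$ is pointed with apex $x$ and that its set of witnesses is $N(xy)\setminus W^+$. In particular, $y,u,w,v$ form a clique in $L(x)$.

By Lemma~\ref{LEM:pointed}~\ref{P4}, if an edge of $L(x)$ lies in two triangles, then its ends have the same closed neighbourhood, of size $5$ or $7$. Apply this to $yu$ and $yw$, and then to the other edges at $y$. We see that the component $S$ of $y$ in $L(x)$ is a clique of odd order. For each $y'\in S$, the triple $xy'z$ has a witness at $y'$, which lies in $S$. So $L(z)[S]$ has no isolated vertex. It also has no two adjacent edges, so it is a perfect matching of an odd set, a contradiction.
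\end{proof}

It follows that every simple triple $xyz$ with apex $x$ has $N(xy)=N(xz)$, because it sends $|W|/(2d(xy))=\frac12$ through $xy$, and likewise through $xz$.

If $n=4$, then $\HH\cong\GG_0$. Otherwise there is a plain edge by Claims~\ref{CL:blocks} and~\ref{CL:plain}. Choose a plain edge $x_1x_2x_3$ whose common codegree $m$ is largest, and put $V_i\coloneqq N(x_jx_k)$ for $\{i,j,k\}=[3]$. These sets are disjoint. By the previous paragraph, replacing $x_i$ by another vertex of $V_i$ does not change them. So, for $x\in V_i$ and $y\in V_j$, we have $N(xy)=V_k$.

Suppose that some $z$ lies outside $V'\coloneqq V_1\cup V_2\cup V_3$. For $x,y$ in different parts, $xyz$ is a non-edge of which neither $x$ nor $y$ is an apex. Hence it is simple with apex $z$, and $N(zx)=N(zy)\ne\emptyset$. So one vertex $u$ lies in $N(zx)$ for all $x\in V'$. Then $d(zu)\ge3m$, contradicting the choice of $m$.

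Therefore $V'=V(\HH)$ and $B=M=\emptyset$. By~\eqref{eq:BM}, each $\HH[V_i]$ has $g(m)$ edges, and induction on $n$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{THM:long}, \ref{THM:stability} and~\ref{THM:exact}}\label{SEC:long}

All three theorems rest on the following lemma, whose conclusion has no error term.

\begin{lemma}\label{LEM:top}
There exist $\delta>0$ and $C_0$ such that the following holds for all $\ell\ge5$ with $3\nmid\ell$ and all $n\ge C_0\ell$. Every $n$-vertex $\Cm\ell$-free $3$-graph with at least $(\frac1{24}-\delta)n^3$ edges has a partition into three parts of size at least $n/4$ with $|B|\le\frac34|M|$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $\HH$ with $\ell=o(n)$ and $|\HH|\ge(\frac1{24}-o(1))n^3$. We pass to subsequences freely. Estimates concerning a vertex are uniform, since we may apply them to a worst vertex of each $\HH$.

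Put $k\coloneqq5$ if $\ell=5$, $k\coloneqq7$ if $\ell\equiv1\pmod3$, and $k\coloneqq8$ otherwise. Then $k\le\ell$ and $k\equiv\ell\pmod3$, and we may assume that $k$ is constant. A \textbf{copy} is a sequence $s_1,\dots,s_k$ of distinct vertices such that any three consecutive terms of $s_1,\dots,s_k,s_1$ form an edge.

\begin{claim}\label{CL:stretch}
For $0\le j\le k-3$, each sequence $s_1,\dots,s_j$ extends to only $o(n^{k-j})$ copies.
\end{claim}
\begin{proof}
Otherwise, by averaging, some $s_1,\dots,s_{k-3}$ is completed to a copy by a set $S$ of at least $\eta n^3$ ordered triples, for a constant $\eta>0$. Whenever fewer than $\eta n/3$ members of $S$ have given entries in two given coordinates, delete these members. Fewer than $\eta n^3$ triples are deleted in total, so some remain.

Start from a remaining triple and change its coordinates in cyclic order, each time staying in $S$ and using a new vertex. Since $\ell=o(n)$, we obtain a tight path $a_1,b_1,c_1,\dots,a_i,b_i,c_i$ with $3i=\ell-k+3$ whose first and last triples are in $S$. Placing it after $s_1,\dots,s_{k-3}$ gives $\Cm\ell\subseteq\HH$, a contradiction.
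\end{proof}

The sequences $1,3,2,4,3,5,4$ and $1,2,3,4,5,3,4,5$ define homomorphisms from $\Cm7$ and $\Cm8$ to $\Cm5$. By Claim~\ref{CL:stretch} and supersaturation, $\HH$ has $o(n^5)$ subgraphs isomorphic to $\Cm5$. The Removal Lemma and Theorem~\ref{THM:BLLP} now give a partition with
\begin{equation}\label{eq:good}
|V_i|=\left(\tfrac13+o(1)\right)n,\qquad|M|=o(n^3),\qquad|\HH[V_i]|\ge\left(\tfrac1{24}-o(1)\right)|V_i|^3 .
\end{equation}
The same argument applies to each part of any partition satisfying~\eqref{eq:good}. To treat both levels at once, in the next three claims we let $U_1,U_2,U_3$ be any disjoint sets of size $m+o(n)$, where $m\in\{n/3,n/9\}$, such that $|\KK[U_1,U_2,U_3]\setminus\HH|=o(n^3)$. We also let $\{p,q,r\}=[3]$.

\begin{claim}\label{CL:cross}
For every $v\in V(\HH)$, at least two of the three bipartite graphs $L(v)[U_i,U_j]$ have $o(n^2)$ edges.
\end{claim}
\begin{proof}
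Suppose that $L(v)[U_1,U_2]$ and $L(v)[U_2,U_3]$ both have $\Omega(n^2)$ edges. Consider sequences $v,s_2,\dots,s_k$ with $s_2s_3,s_{k-1}s_k\in L(v)$, in which $s_2,\dots,s_k$ visit the sets $U_i$ in the order $1,2,3,1,2,3$ if $k=7$, and in the periodic order $2,1,3,2,\dots$ if $k\in\{5,8\}$. There are $\Omega(n^{k-1})$ of them, and all but $o(n^{k-1})$ are copies. This contradicts Claim~\ref{CL:stretch}.
\end{proof}

\begin{claim}\label{CL:edge}
Fix $\gamma>0$ and let $n$ be large. Let $y,y',z$ be distinct vertices such that $L(y)$ misses at most $\gamma^2n^2/2$ pairs between $U_q$ and $U_r$. Suppose that at least $\gamma n$ vertices $u\in U_q\cap N(y'z)$ satisfy
\[
|N(y'u)\cap U_r|\ge\gamma n\quad\text{and}\quad|N(zu)\cap U_p|\ge\gamma n .
\]
Then $yy'z\notin\HH$.
\end{claim}
\begin{proof}
Suppose that $yy'z\in\HH$, and let $u$ range over the given vertices. There are at least $\gamma^2n^2$ pairs $(u,w)$ with $w\in N(y'u)\cap U_r$, and at least half of them lie in $L(y)$.

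If $k=\ell=5$, then one of these pairs gives a copy $y,z,y',u,w$, a contradiction. If $k=8$, consider the sequences $y,z,y',u,w,s_6,s_7,s_8$ with $(s_6,s_7,s_8)\in U_p\times U_q\times U_r$ and $s_7s_8\in L(y)$. If $k=7$, consider instead the sequences $y,y',z,u,w,s_6,s_7$ with $w\in N(zu)\cap U_p$, $(s_6,s_7)\in U_r\times U_q$ and $s_6s_7\in L(y)$. In both cases there are $\Omega(n^{k-3})$ sequences, and all but $o(n^{k-3})$ are copies. This contradicts Claim~\ref{CL:stretch}.
\end{proof}

\begin{claim}\label{CL:inside}
Fix $\e>0$ and let $v\in V(\HH)$. Let $I$ be the set of vertices of $U_p$ with fewer than $\e n$ neighbours in $U_q$ in the graph $L(v)$. Then all but $o(n^2)$ edges of $L(v)[U_p]$ lie inside $I$.
\end{claim}
\begin{proof}
Fix a small $\gamma\in(0,\e/4)$. Call $y\in U_p$ typical if $L(y)$ misses at most $\gamma^2n^2/2$ pairs between $U_q$ and $U_r$, and at most $\e n/4$ vertices $u\in U_q$ have $|N(yu)\cap U_r|<\gamma n$. All but $o(n)$ vertices of $U_p$ are typical.

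Let $U'$ be the set of $u\in U_q$ with $|N(vu)\cap U_p|<\gamma n$. At most $2\gamma n/\e$ vertices of $U_p$ have $\e n/2$ or more $L(v)$-neighbours in $U'$. If $y'\in U_p\setminus I$ is typical and is not one of these, then Claim~\ref{CL:edge} with $z=v$ shows that $y'$ has no typical neighbour in $L(v)[U_p]$. So at most $(2\gamma/\e+o(1))n^2$ edges of $L(v)[U_p]$ are not inside $I$. As $\gamma$ is arbitrary, the claim follows.
\end{proof}

Take a vertex $v$ and, using Claim~\ref{CL:cross}, label the sets so that $L(v)$ has $o(n^2)$ edges between $U_1$ and $U_2\cup U_3$. Apply Claim~\ref{CL:inside} with $(p,q)=(2,3)$ and $(3,2)$. Let $\alpha_2$ and $\alpha_3$ be the proportions of $U_2$ and $U_3$ taken by the two sets $I$. Then
\begin{equation}\label{eq:link}
\begin{aligned}
|L(v)[U_2,U_3]|&\le(1-\alpha_2)(1-\alpha_3)m^2+(\e+o(1))n^2,\\
|L(v)[U_i]|&\le\alpha_i^2m^2/2+o(n^2)\qquad\text{for } i\in\{2,3\}.
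\end{aligned}
\end{equation}
By convexity in each variable, $(1-\alpha_2)(1-\alpha_3)+(\alpha_2^2+\alpha_3^2)/2\le1$. Adding the pairs inside $U_1$ and letting $\e\to0$, we see that $L(v)$ has at most $\frac32m^2+o(n^2)$ edges inside $U_1\cup U_2\cup U_3$. With $m=n/9$, this shows that every partition satisfying~\eqref{eq:good} has
\begin{equation}\label{eq:sixth}
|L(v)[V_i]|\le\frac16\left(\frac n3\right)^2+o(n^2)\qquad\text{for all $v\in V(\HH)$ and $i\in[3]$}.
\end{equation}

From now on let $m=n/3$. Simultaneously move each vertex $v$ to a part $V_p$ for which $|L(v)[V_q,V_r]|$ is largest. By~\eqref{eq:good} and Claim~\ref{CL:cross}, only $o(n)$ vertices change their part. So~\eqref{eq:good} still holds, and the link of each $v\in V_p$ now has $o(n^2)$ edges between $V_p$ and $V_q\cup V_r$. We show that this partition has $|B|\le\frac34|M|$.

Let $b_v$ and $m_v$ be the numbers of bad edges and of missing triples containing $v$, where, say, $v\in V_1$. By~\eqref{eq:link} and~\eqref{eq:sixth},
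\begin{align*}
m_v&\ge(\alpha_2+\alpha_3-\alpha_2\alpha_3)m^2-(\e+o(1))n^2\ge0.5\,(\alpha_2+\alpha_3)m^2-(\e+o(1))n^2,\\
b_v&\le\sum_{i\in\{2,3\}}\min\left\{\frac{\alpha_i^2}2,\frac16\right\}m^2+o(n^2)\le0.3\,(\alpha_2+\alpha_3)m^2+o(n^2),
\end{align*}
where we bounded each minimum by the geometric mean $\alpha_i/\sqrt{12}$. Since $\e$ is arbitrary,
\begin{equation}\label{eq:vertex}
b_v\le0.6\,m_v+o(n^2).
\end{equation}

Put $\gamma\coloneqq1/20$ and $X\coloneqq\{v\colon m_v>\gamma^2n^2/2\}$, so that $|X|=o(n)$. We have $\sum_{v\in X}m_v\le|M|+|X|^2n$, and $|X|^2n\le o(1)\sum_{v\in X}m_v$. So, by~\eqref{eq:vertex}, at most $(0.6+o(1))|M|$ bad edges meet $X$.

Call a pair \textbf{heavy} if it lies in at least $n/4$ missing triples. There are at most $12|M|/n$ heavy pairs, and a vertex outside $X$ lies in at most $4\gamma^2n$ of them. Let $yy'z$ be a bad edge avoiding $X$, with $y,y'\in V_p$ and $z\in V_r$. If $y'z$ is not heavy, then at least $(\frac1{12}-8\gamma^2-o(1))n\ge\gamma n$ vertices $u\in V_q\cap N(y'z)$ are such that neither $y'u$ nor $zu$ is heavy. This contradicts Claim~\ref{CL:edge}. Hence $y'z$ is heavy, and by symmetry so is $yz$.

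Counting such edges at $z$, we find that at most $4\gamma^2n\cdot12|M|/n=0.12\,|M|$ bad edges avoid $X$. Altogether $|B|\le(0.72+o(1))|M|$, so $\HH$ is not a counterexample. This proves Lemma~\ref{LEM:top}.
\end{proof}

By increasing $C_0$, we may assume that $\trec(n)\ge(\frac1{24}-\frac\delta2)n^3$ for all $n\ge C_0$.

\begin{proof}[Proof of Theorem~\ref{THM:stability}]
Let $c\coloneqq\min\{\delta,\frac17\}$ and $C\coloneqq C_0^2$, and use induction on $n$. If $n<C_0\ell$, then any $\TT$ works, as the left-hand side is at most $n^3\le C\ell^2n$. If $n\ge C_0\ell$ and $|\HH|<(\frac1{24}-\delta)n^3$, then again any $\TT$ works, as $|\HH|+\delta\binom n3\le\trec(n)$.

Otherwise take the partition from Lemma~\ref{LEM:top}. Apply the inductive hypothesis to each $\HH[V_i]$, and let $\TT$ be the union of the three constructions and $\KK[V_1,V_2,V_3]$. By~\eqref{eq:BM},
\[
|\HH|+c\,|\HH\triangle\TT|\le|V_1||V_2||V_3|+\sum_{i\in[3]}\trec(|V_i|)+C\ell^2n+(1+c)|B|-(1-c)|M| .
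\]
Since $\frac34(1+c)\le1-c$, this is at most $\trec(n)+C\ell^2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:exact}]
Take $C\coloneqq C_0$. As $|\HH|\ge\trec(n)$, Lemma~\ref{LEM:top} applies. The $3$-graph $(\HH\setminus B)\cup M$ is $\Cm\ell$-free by Fact~\ref{FACT:free}. So $|M|\le|B|\le\frac34|M|$, and hence $B=M=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:long}]
The upper bound follows from Theorem~\ref{THM:stability}. For the lower bound, note that for $m=m_1+m_2+m_3$,
\begin{multline*}
\frac{m^3}{24}-m_1m_2m_3-\sum_{i\in[3]}\frac{m_i^3}{24}\\
=\frac{m_1(m_2-m_3)^2+m_2(m_3-m_1)^2+m_3(m_1-m_2)^2}8 .
\end{multline*}
By induction, $\trec(m)\le m^3/24$, and splitting evenly gives $\trec(m)\ge m^3/24-O(m\log m)$. If all $m_i$ are positive and one is less than $m/4$, then the right-hand side is at least $(m/12)^2/8$. So, for large $m$, a maximum $\Trec$-construction on $m$ vertices has top parts of size at least $m/4$.

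Let $\ell$ be large and take a maximum $\Trec$-construction on $n\ge\ell$ vertices. Its maximal parts of size less than $\ell$ partition the vertex set, and each has size at least $\ell/4$. Make each of these parts complete. The result is $\Cm\ell$-free by Fact~\ref{FACT:free}. A part of size $m$ gains at least $\binom m3-m^3/24\ge m^3/10\ge m\ell^2/160$ edges, and summing over the parts gives the bound.
\end{proof}

\section{Concluding remarks}

We have not determined $\ex(n,\Cm5)$ for all $n$, and the question of~\cite{LMP} remains open in general. The discharging argument leaves a slack of order $n\log n$ for a general $n$. We were unable to exclude other structures within this slack for moderate values of $n$, on which the recursion depends.

Falgas-Ravry--Vaughan~\cite{FRV13} conjectured that the density stays $\frac14$ if one forbids only the tight cycle $C_5^3$ and the $3$-graph $K_4^{3-}$ with four vertices and three edges. The $\ell_2$-norm version was recently proved in~\cite{DLPV}. We could not settle the conjecture, but counting in links gives the following special case.

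\begin{proposition}
Let $\HH$ be an $n$-vertex $\{K_4^{3-},C_5^3\}$-free $3$-graph. Suppose that there are weights $\omega\colon\HH\to[0,1]$ such that the edges containing any given pair of vertices have total weight $1$. Then $|\HH|\le(n^3-n)/24$.
\end{proposition}
\begin{proof}
Any five vertices span at most four edges, because the complementary pairs form a graph of maximum degree at most $2$ that is not a $5$-cycle. So, for every vertex $x$ and all $e,f\in L(x)$,
\[
\big|\{(u,v)\in e\times f\colon uv\in L(x)\}\big|+|N(e)\cap f|+|N(f)\cap e|\le2 ,
\]
where for intersecting $e$ and $f$ we use $K_4^{3-}$-freeness instead. Multiplying by $\omega(e\cup\{x\})\,\omega(f\cup\{x\})$ and summing over $e$ and $f$ gives
\[
2|L(x)|+2\sum_{e\in L(x)}\omega(e\cup\{x\})(d(e)-1)\le\frac{(n-1)^2}2 .
\]
Summing over $x$ yields $12|\HH|-n(n-1)\le n(n-1)^2/2$, as required.
\end{proof}

\end{document}
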